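# Elliptic solutions for a family of nonlinear evolution equations of arbitrary order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Elliptic traveling waves are studied for evolution equations with a polynomial nonlinearity of degree $m$ and arbitrary dispersive and dissipative terms up to order $k+1\ge4$. We prove that such a wave exists only if $m$ divides $k$ and has at most $m$ poles in a period parallelogram. The bound is attained for every such pair $k,m$. For the fifth order equation with a power nonlinearity we obtain the complete list of elliptic waves. It contains a family with four poles that had been reported not to exist.

## 1. Introduction

Elliptic solutions of autonomous equations are usually found by matching Laurent series [2,3] or by constructing a first order subequation [4]. Either method gives a classification only if the number of poles in a period parallelogram is bounded in advance. Eremenko's argument [5] supplies a bound when there are finitely many Laurent series; see [6,7]. It does not apply when a positive integer Fuchs index brings an arbitrary coefficient into the series.

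We consider the family
$$u_t+R(u)u_x+\sum_{n=1}^{k}c_n\,\partial_x^{\,n+1}u=0,\qquad c_k\ne0,\quad k\ge3, \tag{1.1}$$
where $R$ is any polynomial of degree $m\ge1$. Setting $u=y(z)$, $z=x-C_0t$, and integrating once gives
$$Ly=P(y),\qquad L=\sum_{n=0}^k\ell_nD^{k-n},\quad D=\frac d{dz},\quad \ell_0\neq0,\quad \deg P=m+1. \tag{1.2}$$

For odd $k$ there is no arbitrary coefficient. For even $k$ and $L$ without odd derivatives, a first integral fixes it, as in [3,8]. The results on Briot–Bouquet equations [8–10] concern equations with a single derivative. For even $k$ with odd derivatives present, we know of no earlier bound on the number of poles. Kudryashov and Sinelshchikov [1] studied this situation for $k=4$ and $R=\alpha u^m$, $m=1,2,4$. Their classification allows one pole for each family of Laurent series and does not exclude further poles.

Our aim is to settle this question for all orders and all polynomial nonlinearities.

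**Theorem 1.** *Let $y$ be a nonconstant elliptic solution of (1.2). Then $m$ divides $k$, all poles have order $p=k/m$, and two poles with the same leading coefficient differ by a period. Hence $y$ has at most $m$ poles in a period parallelogram, and its order is at most $k$.*

Thus the ansatz of [2,3] finds every elliptic solution of (1.2), and so do subequations of degree at most $k$ in $y'$.

**Theorem 2.** *Whenever $m$ divides $k\ge3$, there are an operator $L$ of order $k$ and a constant $\gamma$ such that $Ly=y^{m+1}+\gamma$ has an elliptic solution with exactly $m$ poles in a period parallelogram.*

Section 2 describes the method, and Sections 3–6 prove Theorem 1. Section 7 proves Theorem 2. In Section 8 we complete and correct the classification of [1]. The use of residue sums follows Hone [11]. Faber polynomials and Rankin–Cohen brackets [12] are classical.

## 2. Laurent series and the method applied

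The proof has three steps.

1. Describe the expansions at all poles by one formula.
2. Suppose that two incongruent poles have the same leading coefficient.
3. Construct a differential polynomial in $y$ that has no poles but has different expansions at these two points. This contradicts Liouville's theorem.

We write $(x)_n$ and $[x]_n$ for rising and falling factorials, and put $\partial=-D$. The *symbol* of a Laurent series $f$ is the polynomial
$$\hat f(t)=\operatorname{Res}_{z=0}e^{tz}f(z).$$
The symbol of $z^{-n}$ is $t^{n-1}/(n-1)!$. Thus $\hat f=0$ exactly when $f$ has no pole, and $\hat f(0)$ is the residue. The symbol of $T(\partial)f$ is $T\hat f$.

### 2.1. Expansions at the poles

Let $z_1,\dots,z_N$ be the poles modulo all periods of $y$. The dominant terms of (1.2) show that each has order $p$ with $k=mp$. We make an affine change of $y$, divide by a constant and move the linear term of $P$ into $L$. Then $P$ is monic and has no terms $y^m$ and $y$, and the leading coefficient of $y$ at $z_1$ is $1$. It follows that $\ell_0[-p]_k=1$ and that the leading coefficient $\epsilon_i$ at $z_i$ satisfies $\epsilon_i^m=1$.

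For $x>-p$, the coefficient of $z^x$ enters the recurrence for the Laurent series with the factor $\ell_0I(x)$, where
$$I(x)=[x]_k-(m+1)[-p]_k .$$
For integers $-p<x<k$ we have $|[x]_k|\le(p)_k$, so $I(x)\ne0$. For $x\ge k$ the function $[x]_k$ is positive and increasing, and $(m+1)(p)_k=[k+p]_k$. So the only integer root $x>-p$ is $k+p$. It is simple and occurs only for even $k$. The corresponding Fuchs index is
$$r=k+2p.$$

Give $y^{(n)}$ the weight $p+n$. The polar part of a differential polynomial of weight at most $r$ then depends only on the leading coefficient $\epsilon$ of the pole.

The function $y/\epsilon$ satisfies (1.2) with changes only in the terms of $P$ of degree at most $m-1$. These terms first affect the coefficient of $z^p$. So the polar part $\pi$ of $y/\epsilon$ is the same at all poles, and $P(y)=\epsilon L\pi+O(1)$. Put
$$\lambda=(L\pi)^{1/(m+1)}=z^{-p}(1+\lambda_1z+\lambda_2z^2+\cdots),$$
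and let
$$U(x)=x+u_2x^{-1}+u_3x^{-2}+\cdots$$
be the inverse of $P^{1/(m+1)}$ at infinity. Taking roots, we obtain at every pole
$$y=U(\epsilon\lambda)+O(z^k). \tag{2.1}$$
In particular, $\pi$ is the polar part of $\lambda$.

Formula (2.1) gives the polar part of every differential polynomial of weight at most $k+p$. After substituting (2.1), we call the coefficient of $\epsilon^s$ the *component* $s$, treating $\epsilon$ as an indeterminate. Put $S_s=\sum_i\epsilon_i^s$. The residue theorem gives
$$\sum_sS_s\operatorname{Res}(\text{component }s)=0. \tag{2.2}$$
If $\gcd(s,m)=\gcd(s',m)$, then $S_s$ and $S_{s'}$ are Galois conjugate and vanish together.

For $1\le s\le m+1$, let $\mathcal F_s$ be the polynomial part of $P^{s/(m+1)}$. Then $\mathcal F_s(U(x))=x^s+O(1/x)$. Hence $\mathcal F_s(y)$ has symbol $\epsilon^sT_s$, where $T_s$ is the symbol of $\lambda^s$, and
$$\deg T_s=sp-1,\qquad S_sT_s(0)=0. \tag{2.3}$$

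### 2.2. Two poles with the same leading coefficient

**Until the end of Section 6 we suppose that $\epsilon_1=\epsilon_2=1$, and we derive a contradiction.** Since $z_2-z_1$ is not a period, $k$ is even and
$$y(z_2+z)-y(z_1+z)=\kappa z^{r-p}+\cdots,\qquad\kappa\ne0.$$
For a differential polynomial $F$ put
$$\delta F=\kappa^{-1}\bigl(F(y)(z_2+z)-F(y)(z_1+z)\bigr).$$
If $F$ has weight $w$, then $\delta F=O(z^{r-w})$. The coefficient of $z^{r-w}$ is found by linearizing the terms of weight $w$ at $z^{-p}$ in the direction $z^{r-p}$. If $F(y)$ has no poles, it is constant and $\delta F=0$.

**Lemma 1.** *Suppose that $\delta W$ has exact order $r-w$ at $z=0$. Suppose that at every pole $W(y)$ has symbol $\sum_{s=1}^{m+1}\epsilon^sV_s$, with fixed polynomials $V_s$ of degree at most $w-2$. If $T\neq0$ and $T_s$ divides $TV_s$ for every $s$, then*
$$r<w+\deg T.$$

*Proof.* The function
$$F=T(\partial)W-\sum_s\frac{TV_s}{T_s}(\partial)\,\mathcal F_s(y)$$
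has no poles, so $\delta F=0$. By (2.3), the sum contributes $O(z^{r-w-\deg T+1})$ to $\delta F$. If $r-w\ge\deg T$, the first term contributes a nonzero multiple of $z^{r-w-\deg T}$, which is impossible. ∎

We shall build $W$ from the Rankin–Cohen brackets
$$A_i=\frac{(p)_{2i}}2\sum_{n=0}^{2i}(-1)^n\binom{2i}n\frac{y^{(n)}y^{(2i-n)}}{(p)_n(p)_{2i-n}},\qquad i\ge1 .$$
For example, $A_1=yy''-\frac{p+1}{p}y'^2$. Let $A_i(f,g)$ denote the linearization at $f$ in the direction $g$. The binomial theorem and the Chu–Vandermonde identity give
$$A_i(z^{-p})=0,\qquad A_i(z^{-p},z^{q-p})=(q)_{2i}\,z^{q-2p-2i}. \tag{2.4}$$
In particular, $\delta A_i=(r)_{2i}z^{k-2i}+\cdots$.

For $m\ge3$, formula (2.1) gives
$$A_i(y)=\epsilon^2A_i(\lambda)+u_2A_i(\lambda,\lambda^{-1})+u_3\epsilon^{-1}A_i(\lambda,\lambda^{-2})+O(z^{2p-2i}). \tag{2.5}$$
Denote the symbols of the three series on the right by $G_i,B_i,H_i$. By (2.4),
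$$\deg G_i\le2p+2i-2,\qquad B_i=\frac{(2p)_{2i}}{(2i-1)!}t^{2i-1}+\cdots,\qquad H_i=\frac{(3p)_{2i}}{(2i-p-1)!}t^{2i-p-1}+\cdots,$$
with $H_i=0$ if $2i\le p$.

**Lemma 2.** *Let $m\ge3$. If $p\ge2$, then $u_2\ne0$. If $p=1$, then $(u_2,u_3)\ne(0,0)$.*

*Proof.* Otherwise $A_1$ has symbol $\epsilon^2G_1$. Lemma 1 with $w=2p+2$ and $T=T_2$ gives $r\le4p$, whereas $r\ge5p$. ∎

**Lemma 3.** *Let $f$ be a nonzero polynomial of degree $a$, with $w=(a+2)p+2\le k+p$. Suppose that the series*
$$K(x)=x^2U'(x)^2f(U(x))$$
*has no term $x^0$ and, if $p=1$, no term $x^{-1}$. Then $r<w+\deg T$ for every nonzero common multiple $T$ of $T_1,\dots,T_{a+2}$.*

*Proof.* By (2.1), the polar part of $f(y)y'^2$ is that of $(\lambda'/\lambda)^2K(\epsilon\lambda)$. It has only the components $1,\dots,a+2$. Subtract the multiple of $D^2\mathcal F_{a+2}(y)$ that removes the pole of order $w$. The terms of weight $w$ in the result form a nonzero multiple of $y^aA_1$, so Lemma 1 applies. ∎

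### 2.3. The odd terms

**Lemma 4.** *There is an odd $j$ with $\lambda_j\ne0$, and the least such $j$ satisfies $j\le k-3$.*

*Proof.* Suppose first that $L$ has no odd derivatives. Then $y'(Ly-P(y))=E'$ for a differential polynomial $E$ of weight $r$, and $E(y)$ is constant. Linearizing its terms of weight $r$ at $z^{-p}$ in the direction $z^x$ gives $c(x)z^{x-k-p}$, where
$$(x-k-p)\,c(x)=-p\ell_0I(x).$$
The root $k+p$ of $I$ is simple, so $c(k+p)\ne0$. Thus $\delta E\ne0$, a contradiction.

Let $n<k$ be the least odd index with $\ell_n\ne0$. If all $\lambda_q$ with odd $q\le n$ vanished, the coefficient of $z^{n-k-p}$ would be $\ell_n[-p]_{k-n}\neq0$ in $L\pi$ and zero in $\lambda^{m+1}$. Hence $j\le k-1$. If $j=k-1$, then $T_m(0)=m\lambda_j\neq0$. This contradicts (2.3), since $S_m=N$. ∎

We keep this meaning of $j$. Consider a monomial containing $n$ differentiations. The residue of its component $s$ is a polynomial in $\lambda_1,\lambda_2,\dots$ in which the indices in each term add up to $q=sp+n-1$. Therefore
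$$\text{this residue is zero if } q<0, \text{ or if } q \text{ is odd and } q<j. \tag{2.6}$$

**Lemma 5.** *Let $s\in\{2,3\}$, or let $s\in\{4,5\}$ and $u_2=0$. Suppose that $y^{s-1}y^{(j+1)}$ has weight at most $k+p$, and that none of its components other than $0$ contributes to (2.2). Then $u_s=0$.*

*Proof.* The component $0$ is
$$u_s\bigl(\lambda^{s-1}D^{j+1}\lambda^{1-s}+(s-1)\lambda^{-1}D^{j+1}\lambda\bigr).$$
For $a\ge1$,
$$\operatorname{Res}\lambda^aD^{j+1}\lambda^{-a}=\operatorname{Res}\lambda^{-a}D^{j+1}\lambda^{a}=a\bigl([ap]_{j+1}-[ap+j]_{j+1}\bigr)\lambda_j,$$
and the factor in front of $\lambda_j$ is negative. So the residue of the component $0$ is a nonzero multiple of $u_s$. Since $S_0=N$, the claim follows. ∎

## 3. The equation at $m=1$ and $m=2$

Let $m=1$. Then $r=3p\ge2p+2$ and all $\epsilon_i=1$. So $A_1$ has the same symbol $V$ at every pole, and $\deg V\le2p$. The residue theorem gives $V(0)=T_1(0)=0$. Apply Lemma 1 with $V_1=V$, $w=2p+2$ and $T=T_1/t$. We obtain $r<3p$, a contradiction.

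Let $m=2$. Then $p\ge2$, $r=4p$ and all $\epsilon_i^2=1$. Also $u_2=0$, because $P$ has no linear term. By (2.1), $A_1$ has the same symbol $V$ at every pole, and $V(0)=T_2(0)=0$. Lemma 1 with $V_2=V$, $w=2p+2$ and $T=T_2/t$ gives $r<4p$, a contradiction.

In Sections 4–6 we have $m\ge3$.

## 4. Poles of order $p\ge3$

We begin with a computation that is also used for $p=2$. Suppose that $p\ge4$, or that $p\ge2$ and $u_3=0$. By (2.5),
$$W=B_1(\partial)A_2-B_2(\partial)A_1 \tag{4.1}$$
has symbol $\epsilon^2(B_1G_2-B_2G_1)$, of degree at most $2p+3$. By (2.4), the coefficient of $z^{k-5}$ in $\delta W$ is
$$(2p)_2(r)_2(k-4)\Bigl[\tfrac16(2p+2)(2p+3)(k-2)(k-3)-(r+2)(r+3)\Bigr].$$

The ratio $(r+2)(r+3)/((k-2)(k-3))$ decreases as $k$ grows. At $k=2p+4$ it equals $7$ for $p=2$ and is less than $7$ for $p>2$. Moreover, $\frac16(2p+2)(2p+3)\ge7$. So the bracket is positive if
$$k\ge2p+4,\qquad(p,k)\ne(2,8). \tag{4.2}$$
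Lemma 1 with $w=2p+5$ and $T=T_2$ then gives $k<2p+4$, a contradiction. This settles $p\ge4$, where $k\ge3p\ge2p+4$.

Let $p=3$. Since $k$ is even, $m\ge4$ and $r\ge18$. Here $H_1=0$, $H_2$ is a nonzero constant, and
$$B_1=42t+\cdots,\quad B_2=504t^3+\cdots,\quad B_3=2772t^5+\cdots,\quad H_3/H_2=91t^2+\cdots.$$
Evaluating the polynomials at $\partial$, put
$$W=B_1(H_2A_3-H_3A_2)-(H_2B_3-H_3B_2)A_1 .$$
By (2.5), its symbol is $\epsilon^2V$ with $\deg V\le11$. Its terms of weight $13$ are
$$42H_2\,(\partial A_3-91\partial^3A_2+1026\,\partial^5A_1).$$
Hence the coefficient of $z^{r-13}$ in $\delta W$ is a nonzero multiple of
$$(r)_6+(r)_2(r-10)(r-11)\bigl[1026(r-8)(r-9)-91(r+2)(r+3)\bigr],$$
which is positive for $r\ge18$. Lemma 1 with $w=13$ and $T=T_2$ gives $r<18$, a contradiction.

## 5. Poles of second order

By Lemma 2, $u_2\ne0$. If $S_2=0$, then (2.6) and Lemma 5 with $s=2$ give $u_2=0$. So $S_2\ne0$.

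If $j\ge3$, apply (2.2) to $yy^{(j-3)}$. By (2.6), only the component $2$ can contribute. Its residue is $2(j-2)!\,\lambda_j\ne0$, which is impossible. So $j=1$.

Now $T_1(0)=\lambda_1\ne0$, and (2.3) gives $S_1=0$ and $T_2(0)=0$. Since $S_1=0$ and $S_2\ne0$, the number $m$ is even.

**The case $u_3\ne0$.** Lemma 5 with $s=3$ shows that $S_3\ne0$. Hence $3$ divides $m$, $r\ge16$ and $T_3(0)=0$. We have
$$x^2U'^2=x^2-2u_2+O(1/x),\qquad x^2U'^2U=x^3-u_2x-3u_3+O(1/x).$$
So Lemma 3 applies to $f=y-3u_3/(2u_2)$, with $w=8$. The common multiple $T=T_1T_2T_3/t$ has degree $8$, and we obtain $r<16$, a contradiction.

**The case $u_3=0$.** If $m\ge6$, then (4.2) holds and Section 4 applies. There remains $m=4$, where $k=8$ and $r=12$. Here the coefficient computed in Section 4 vanishes, and we need the next one.

From $L\pi=\lambda^5$ we find $\ell_0=1/9!$ and $\ell_1=-44\lambda_1\ell_0$. Subtracting the equations at the two poles gives
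$$L\,\delta y=5z^{-8}(1+4\lambda_1z+\cdots)\,\delta y,\qquad\text{so}\qquad\delta y=z^{10}+7\lambda_1z^{11}+\cdots.$$
With $A_1=yy''-\frac32y'^2$ and $A_2=yy''''-10y'y'''+10y''^2$ we get
$$\begin{aligned}
\delta A_1&=156z^6+1396\lambda_1z^7+\cdots,&\delta A_2&=32760z^4+322224\lambda_1z^5+\cdots,\\
B_1&=20t-20\lambda_1,&B_2&=140t^3-728\lambda_1t^2+\cdots,\\
A_1(\lambda)&=2\lambda_1z^{-5}+\cdots,&A_2(\lambda)&=24\lambda_1z^{-7}+\cdots.
\end{aligned}$$
For $W$ in (4.1) this gives
$$\delta W=11571840\lambda_1z^4+\cdots,\qquad W(\lambda)=-55440\lambda_1z^{-8}+\cdots.$$
Therefore $\widetilde W=W+66\lambda_1\partial^4(y^2)$ has symbol $\epsilon^2V$ with $\deg V\le6$, and
$$\delta\widetilde W=11793600\lambda_1z^4+\cdots .$$
Lemma 1 with $w=8$ and $T=T_2$ gives $12<11$, a contradiction.

## 6. Poles of first order

Here $m=k$ and $r=k+2$. Some nonzero $f$ of degree at most $2$ satisfies the two linear conditions of Lemma 3. If $k\ge10$, that lemma with $T=T_1T_2T_3T_4$ gives $r<12$, a contradiction. So $k\in\{4,6,8\}$.

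We have $T_1=1$ and $T_{j+1}(0)=(j+1)\lambda_j$. By (2.3), $S_1=S_{j+1}=0$. We claim that $S_2=0$. This is clear for $j=1$ and for $j=k-3$. The remaining case is $k=8$, $j=3$, where (2.2) for $yy''$ reads $4\lambda_3S_2=0$.

By conjugacy, $S_s\ne0$ now requires $4\mid s$ if $k=4$ or $8$, and $3\mid s$ if $k=6$.

Suppose that $S_3=0$. Then $S_1=S_2=S_3=0$, and $S_s=0$ for all odd $s$. By (2.6), Lemma 5 applies for $s=2$ and $s=3$. It gives $u_2=u_3=0$, contrary to Lemma 2.

It remains to treat $k=6$, $r=8$, $S_3\ne0$. Here $j=1$ or $j=3$.

**The case $j=1$.** Apply Lemma 5 successively with $s=2,4,5$. In each case the components below $-1$ have no residue and the component $3$ is absent. Thus $u_2=u_4=u_5=0$.

By (2.1), $A_1$ and $A_2$ therefore have symbols $\epsilon^2G_i+u_3\epsilon^{-1}H_i$, where $H_1=12$ and $H_2=180t^2+\cdots$. So
$$W=12A_2-H_2(\partial)A_1$$
has symbol $\epsilon^2V$ with $\deg V\le4$, and $\delta W=(95040-155520)z^2+\cdots$. Lemma 1 with $w=6$ and $T=T_2$ gives $8<7$, a contradiction.

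**The case $j=3$.** Here $\lambda_1=0$. From $T_3(0)=T_6(0)=0$ we get $\lambda_2=\lambda_5=0$. Formula (2.2) for $y^2y''$ reads $10\lambda_4S_3=0$, so $\lambda_4=0$. Since $Lz^{-1}=\lambda^7$, it follows that
$$L=\ell_0D^6+\ell_3D^3+\ell_6.$$
The equation is thus invariant under $z\mapsto\omega z$ with $\omega^3=1$. These rotations carry the series with $\epsilon=\pm1$, truncated before the arbitrary coefficient, into all six truncated series.

Consider the $17$ differential polynomials
$$y^s\ \ (1\le s\le8),\qquad D^3(y^s)\ \ (1\le s\le5),\qquad y^aA_1'\ \ (0\le a\le3).$$
They have weight at most $8$ and commute with the rotations. The vanishing of the polar parts for $\epsilon=\pm1$ imposes $16$ linear conditions. So some nontrivial combination $F$ has no pole for any $\epsilon$.

The terms of highest weight $n$ in $F$ have the form
$$c_1y^n+c_2D^3(y^{n-3})+c_3y^{n-5}A_1',$$
where terms not in the list are omitted. They must vanish for both $y=1/z$ and $y=-1/z$. This forces $c_1=c_2=0$, so $c_3\neq0$. Then $\delta F=288c_3z^{8-n}+\cdots\ne0$, a contradiction.

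All cases are excluded, and Theorem 1 is proved. ∎

## 7. Solutions with $m$ poles

To prove Theorem 2 we deform a solitary wave of the kind found in [13]. Put
$$\sigma=1/m,\qquad X=e^{-z},\qquad\phi=\frac{X^\sigma}{1-X}.$$
Let $Q$ be monic of degree $p-1$, with $Q(0)=0$ if $m=1$. The function $y_Q=Q(\partial)\phi$ has symbol $Q$ and decays exponentially as $\operatorname{Re}z\to\pm\infty$. For $\omega>0$ put
$$y(z)=\sum_{n\in\mathbb Z}y_Q(z+n\omega).$$
This function has period $\omega$ and is multiplied by $e^{-2\pi i/m}$ under $z\mapsto z+2\pi i$. So it is elliptic with exactly $m$ poles.

Let $M$ be the symbol of $y^{m+1}$. If $Q$ divides $M$, then $L=(M/Q)(\partial)$ has order $k$, and $Ly-y^{m+1}$ has no poles and is constant.

Divisibility is a system of $p-1$ equations for the $p-1$ coefficients of $Q$. For $m=1$ both numbers drop by one, since $M(0)=0$ by the residue theorem. The system depends holomorphically on $e^{-\omega/m}$. By the implicit function theorem, it suffices to find a nondegenerate solution in the limit $\omega\to\infty$, where $y=y_Q$.

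The symbol of $X^\beta(1-X)^{-n}$ is $(t-\beta+1)_{n-1}/(n-1)!$. Take
$$Q_0=(t-\sigma+1)_{p-1},\qquad y_0=(p-1)!\,X^\sigma(1-X)^{-p}.$$
Then $M$ is a multiple of $(t-\sigma)_{k+p-1}$. Its roots are simple and include the roots $\sigma-1,\dots,\sigma-p+1$ of $Q_0$. So $M=L_0Q_0$ with $L_0$ and $Q_0$ coprime.

Let $V$ be a variation of $Q_0$ in the kernel of the linearized system, and put $f=y_0^m\,V(\partial)\phi$. Then
$$(m+1)\hat f=L_0V\quad\text{at the roots of }Q_0. \tag{7.1}$$
We have $f=\hat f(\partial)\phi$, because both sides have the same multiplier and polar parts and decay as $\operatorname{Re}z\to\pm\infty$. For $m=1$ this uses $\hat f(0)=0$, which follows from the residue theorem in a period strip. For $|X|>1$ we therefore have
$$V(\partial)\phi=-\sum_{n\ge1}V(\sigma-n)X^{\sigma-n},\qquad f=-\sum_{n\ge1}\hat f(\sigma-n)X^{\sigma-n}.$$

Suppose that $V\ne0$, and take the least $n\ge1$ with $V(\sigma-n)\ne0$. Since $\deg V\le p-2$, we have $n\le p-1$. Since $y_0^m=O(1/X)$, we have $\hat f(\sigma-n)=0$. This contradicts (7.1), and Theorem 2 is proved. ∎

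The poles of these solutions are related by a symmetry. For a general nonlinearity this need not be so. Let $e$ be a root of $4x^3-g_2x-g_3$, and put $h=3e^2-g_2/4$. The function
$$\psi=\sqrt{\wp-e}=\frac1z-\frac e2z+\Bigl(\frac{7e^2}{40}-\frac h{10}\Bigr)z^3+\cdots \tag{7.2}$$
satisfies $\psi'^2=\psi^4+3e\psi^2+h$. The function $\tilde\psi=\sqrt h/\psi$ satisfies the same equation, so it is a translate of $\psi$.

For even $m$ we have $\psi^{m+1}=L\psi$, where $L$ is the symbol of $\psi^{m+1}$ evaluated at $\partial$. If $\theta^m=1$ and $y=\psi+\theta\tilde\psi$, then
$$Ly=\psi^{m+1}+(\theta\tilde\psi)^{m+1}.$$
The right side is a Chebyshev–Dickson polynomial in $y$, because $\psi\tilde\psi$ is constant. The leading coefficients are $\pm1,\pm\theta$, and they do not form a group unless $\theta^4=1$.

## 8. Elliptic solutions of the fifth order equation

In the normalization of [1], the traveling waves satisfy
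$$y''''-\nu y'''-\beta y''-\mu y'+C_0y=\alpha_my^{m+1}+C_1, \tag{8.1}$$
where $\alpha_1=3$, $\alpha_2=120$ and $\alpha_4=24$. By Theorem 1, no other $m$ admits elliptic solutions. Below $g_2^3\ne27g_3^2$, and $e,h,\psi$ are as in (7.2).

**Theorem 3.** *Up to translations and the substitutions $(y,C_1)\mapsto(\epsilon y,\epsilon C_1)$ with $\epsilon^m=1$, the nonconstant elliptic solutions of (8.1) are exactly the following.*

**(i)** *For $m=1$: $y=280v+c$, where $v=\wp^2-\frac b2\wp'+a\wp-\frac{g_2}{10}$ and*
$$\nu=11b,\quad\beta=-78a-9b^2,\quad\mu=120ab-27b^3,\quad C_0=372a^2-414ab^2+81b^4+6c,$$
$$b\,(28g_2+204a^2-156ab^2+27b^4)=0,\qquad40g_3+28(a-b^2)g_2=a(124a^2-138ab^2+27b^4).$$
*The constant $C_1$ is then determined by (8.1).*

**(ii)** *For $m=2$: $y=\wp+c$, where*
$$\nu=\mu=0,\quad\beta=-60c,\quad C_0=360c^2+18g_2,\quad C_1=240c^3-12cg_2-12g_3.$$

**(iii)** *For $m=2$: $y=b\psi-\psi'$, where $C_1=0$ and*
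$$\nu=14b,\quad\beta=-30e-46b^2,\quad\mu=60be+14b^3,\quad C_0=108h-99e^2-240b^2e-14b^4,$$
$$b\,(7b^4+30b^2e+36h-153e^2)=0.$$

**(iv)** *For $m=4$: $y=\psi$, where $\nu=\mu=C_1=0$, $\beta=30e$ and $C_0=81e^2-12h$.*

**(v)** *For $m=4$: $y=\sqrt{2b\psi-\psi'}$, where $4h=(4b^2-3e)^2$, $C_1=0$ and*
$$\nu=20b,\quad\beta=-15e-90b^2,\quad\mu=30be+60b^3,\quad C_0=\tfrac{81}4e^2-243b^2e+57b^4 .$$

*Proof.* Put $v_i=y(z_i+z)/\epsilon_i$. We first show that all $v_i$ coincide. For $m=1$ there is one pole, by Theorem 1.

Let $m=2$, with two poles at $\pm d$ and leading coefficients $\pm1$. The function $y(z+d)+y(z-d)=v_1-v_2$ is $O(z^4)$ at the origin and has at most double poles at $\pm2d$. If it is not zero, it equals $C(\wp(z)-\wp(2d))^{-2}$ for the period lattice of $y$, and so it is even. But its leading coefficients at $\pm2d$ are opposite. Hence $v_1=v_2$.

Let $m=4$. Two different $v_i$ first differ at $z^{q-1}$, where $q=5$ if $C_1\ne0$ and $q=6$ if $C_1=0$. By (2.5), the quadratic expression $F=T_2(\partial)A_1-G_1(\partial)y^2$ has no poles. So $F(v_i)=\text{const}\cdot\epsilon_i^{-2}$. By (2.4), the values of $F$ on two different $v_i$ differ by a series of exact order $q-5$.

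Since $S_1=0$, two of the $\epsilon_i$ are opposite, and $F$ takes the same value for them. Their $v_i$ must then coincide, and this forces $C_1=0$. Now $q=6$ is impossible, since the values of $F$ are constants. So all $v_i$ coincide.

Thus the poles form a lattice, translation by which multiplies $y$ by the numbers $\epsilon_i$. Take $\wp$ for this lattice. If $N=1$, then $y$ has the form (i) or (ii). If $N=2$, then $y$ has the multipliers of one of the three functions $\psi$, so it has the form (iii) or (iv).

If $N=4$, then $y^2=2b\psi-\psi'$ for some $b$. At a zero of this function we have $\psi\neq0$ and
$$\psi^4+(3e-4b^2)\psi^2+h=0,$$
and its derivative there is $\psi(4b^2-3e-2\psi^2)$. So its zeros are double exactly when $4h=(4b^2-3e)^2$. In that case its square root is meromorphic and elliptic, with four poles.

For functions of these forms, (8.1) holds with some $C_1$ exactly when
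$$(t^4+\nu t^3-\beta t^2+\mu t+C_0)\,\hat y=\alpha_m\,\widehat{y^{m+1}}.$$
If $N>1$, the multipliers force $C_1=0$.

In case (i), the quartic with $C_0-6c$ in place of $C_0$ must be the quotient of
$$\frac{5040}t\,\widehat{v^2}=t^6+14bt^5+42(2a+b^2)t^4+420abt^3+840a^2t^2-252bg_2t+720g_3+504(a-b^2)g_2$$
by $t^2+3bt+6a$. In case (iii), it must be the quotient of
$$\begin{aligned}120\,\widehat{y^3}={}&t^5+15bt^4+(30e+60b^2)t^3+(90be+60b^3)t^2\\&+(108h-99e^2-180b^2e)t+b(180h-405e^2-180b^2e)\end{aligned}$$
by $t+b$. The quotients give the stated coefficients, and the remainders give the stated constraints.

Case (ii) follows from $\wp''=6\wp^2-g_2/2$ and $\wp''''=120\wp^3-18g_2\wp-12g_3$. In cases (iv) and (v) we have $\hat y=1$, so the quartic is $24\,\widehat{y^5}$, which is computed from (7.2). ∎

Cases (i) and (iii) each split into two according to the factors of the constraint, so there are seven families. Four of them are in [1]. The two with $b=0$ are in [3].

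Family (v) contradicts the statement in [1] that the system for four poles is inconsistent. The discriminant is nonzero exactly when $h(9e^2-4h)\ne0$. So this family exists for all $\nu\ne0$ and $\beta\ne-\nu^2/4,\,-11\nu^2/40$, with
$$\mu=-\frac{\nu\beta}{10}-\frac{3\nu^3}{200},\qquad C_0=\frac{9\beta^2}{100}+\frac{81\beta\nu^2}{1000}+\frac{561\nu^4}{40000},\qquad C_1=0 .$$
These values satisfy the compatibility condition for the Laurent series given in [1].

## 9. Conclusion

We have shown that an elliptic traveling wave of (1.1) has at most one pole for each possible leading coefficient, although the Laurent series may contain an arbitrary constant. This holds for every order $k\ge3$ and every polynomial nonlinearity. The resulting bounds, $m$ for the number of poles and $k$ for the order, are sharp whenever $m$ divides $k$.

For the fifth order equation with a power nonlinearity there are exactly seven families, one of which has four poles. Simply periodic and rational solutions have not been treated here. An explicit list for general $k$ and $P$ would have to include the Chebyshev-type solutions of Section 7.
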